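\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lema}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Om}{\partial\Omega_-}
\newcommand{\Op}{\partial\Omega_+}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The Grad--Rubin problem near an arbitrary equilibrium]{The three dimensional Grad--Rubin problem near an arbitrary magneto-hydrostatic equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

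\begin{abstract}
We study the magneto-hydrostatic equations with the whole field prescribed on the inflow boundary and its normal component on the outflow boundary. Near any smooth equilibrium whose field lines cross the domain, with no restriction on the size of its current, we show that the problem is well posed in $C^{1,\alpha}$, with a linear estimate, if and only if the linearized problem has trivial kernel. This condition holds for generic boundary data and for several explicit classes of fields. It cannot be removed: in every slab $\T^2\times[0,L]$ there are smooth data with a whole circle of smooth solutions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and earlier results}

A perfectly conducting plasma stays at rest when the Lorentz force balances the gradient of its pressure. The magnetic field $B$, the current density $j$ and the pressure $p$ then solve the magneto-hydrostatic equations
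\begin{equation}\label{mhs}
j\times B=\nabla p,\qquad j=\curl B,\qquad \dive B=0\qquad\text{in }\Omega,
\end{equation}
which model equilibria in the solar corona and in confinement devices. In terms of $P=-p-\frac12|B|^2$ they become the steady Euler equations
\begin{equation}\label{euler}
B\cdot\nabla B+\nabla P=0,\qquad \dive B=0\qquad\text{in }\Omega .
\end{equation}
A Lipschitz field that solves \eqref{euler} for some $P$ will be called an \emph{equilibrium}.

Grad and Rubin \cite{GR} proposed several boundary value problems for fields that enter $\Omega$ through a part $\Om$ of the boundary and leave through the remaining part $\Op$. In the one considered here, the normal component is given everywhere and the tangential component is given on $\Om$:
\begin{equation}\label{bc}
B=h\quad\text{on }\Om,\qquad B\cdot n=f\quad\text{on }\Op .
\end{equation}

When the pressure and the normal current are prescribed at the inflow instead, the current can be transported along field lines. This is the basis of Alber's method \cite{Alber}; see \cite{AV1,BuW,Seth} for related boundary conditions. Under \eqref{bc} the inflow current is unknown. Alonso-Or\'an and Vel\'azquez \cite{AV2} determined it from a nonlocal equation in two dimensions. Alonso-Or\'an, S\'anchez-Sim\'on del Pino and Vel\'azquez \cite{ASV} then solved \eqref{mhs}, \eqref{bc} in $\T^2\times[0,L]$ for data that are $C^{2,\alpha}$-close to those of $(0,0,1)$. They asked about more general fields and geometries.

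The closest later work is by S\'anchez-Sim\'on del Pino and Vel\'azquez \cite{SV1}. They treat general shell-like domains and $C^{2,\alpha}$ perturbations of an equilibrium with \emph{small current}. They assume that a certain boundary operator, which they show to be Fredholm of index zero for smooth fields, is injective, and they verify this for the radial field between concentric spheres and for nearby domains. In \cite{SV2} they consider a dipolar field in an exterior domain. The time dependent Euler equations with the conditions \eqref{bc} are studied in \cite{AKM,GKM}, and Ilin and Morgulis \cite{IM} found oscillatory instabilities of such flows between porous cylinders.

It is natural to ask whether \eqref{mhs}, \eqref{bc} is well posed near \emph{every} equilibrium whose field lines cross the domain. We show that this is true generically and false in general, already in the slab, and we identify the obstruction.

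\subsection{Notation}
Throughout, $\Omega$ is a connected open set with compact closure and smooth boundary, in $\R^3$ or in a quotient of $\R^3$ by a discrete group of translations. Its boundary is the disjoint union of two closed surfaces $\Om$ and $\Op$. The outer normal is $n$, and the subscript $\tau$ marks tangential parts. We put $\T=\R/2\pi\mathbb Z$ and fix $\alpha\in(0,1)$.

The norms of $C^{k,\alpha}$, $C^\alpha$ and $L^2(\Omega)$ are $\norm{\cdot}_{k,\alpha}$, $\norm{\cdot}_\alpha$ and $\norm{\cdot}$. Smoothness is always up to the boundary. The matrix $DB$ is defined by $(DB)b=b\cdot\nabla B$, and repeated indices are summed. We write
\[
\tr B=(B|_{\Om},\,B\cdot n|_{\Op}).
\]
Finally, $\mathcal D^{k,\alpha}$ is the space of pairs $d=(h,f)$ of class $C^{k,\alpha}$ with $\int_{\Om}h\cdot n+\int_{\Op}f=0$, and $\mathcal D^\infty=\bigcap_k\mathcal D^{k,\alpha}$.

\subsection{Main results: what is new and how it is proved}

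\begin{defi}
A divergence free field $B$ is \emph{admissible} if there is a smooth function $\theta$ with $\theta=0$ on $\Om$, $\theta=1$ on $\Op$ and $B\cdot\nabla\theta>0$ in $\overline\Omega$. A smooth admissible equilibrium $B_0$ is \emph{nondegenerate} if $b=0$ is the only smooth field that solves, for some $q$,
\begin{equation}\label{kernel}
B_0\cdot\nabla b+b\cdot\nabla B_0+\nabla q=0,\qquad\dive b=0,\qquad\tr b=0 .
\end{equation}
\end{defi}

For a smooth field, admissibility says that $B$ is transversal to $\partial\Omega$ and that every field line runs from $\Om$ to $\Op$. It implies $\overline\Omega\cong\Om\times[0,1]$. The surface $\Om$ may have any genus.

\begin{teor}\label{T1}
Let $B_0$ be a smooth admissible equilibrium. The solutions of \eqref{kernel} form a finite dimensional space, and the following alternative holds.
\begin{enumerate}
\item[(a)] If $B_0$ is nondegenerate, there are $\varepsilon,\delta,C>0$ with the following property. For every $d\in\mathcal D^{1,\alpha}$ with $\norm{d}_{1,\alpha}\le\varepsilon$, the system \eqref{mhs} has an admissible solution $(B,p)\in C^{1,\alpha}\times C^{1,\alpha}$ with
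\[
\tr B=\tr B_0+d,\qquad\norm{B-B_0}_{1,\alpha}\le C\norm{d}_{1,\alpha}.
\]
It is the only equilibrium with these boundary values and $\norm{B-B_0}_{W^{1,\infty}}\le\delta$. Two such solutions satisfy $\norm{B-B'}\le C\norm{d-d'}_{H^{1/2}}$.

If moreover $d\in\mathcal D^{k,\alpha}$ with $k\geq2$, then $B,p\in C^{k,\alpha}$ and $\norm{B-B_0}_{k,\alpha}\le C_k\norm{d}_{k,\alpha}$. No further smallness is needed, and $C_k$ depends on $d$ only through an upper bound for $\norm{d}_{k-1,\alpha}$.
\item[(b)] If $B_0$ is degenerate, there are $d\in\mathcal D^\infty$ and $c>0$ such that, for small $|t|$, every equilibrium with $\tr B=\tr B_0+td$ satisfies $\norm{B-B_0}\ge c|t|^{1/2}$.
\end{enumerate}
\end{teor}

The second result shows that case (a) is the usual one.

\begin{teor}\label{T2}
\begin{enumerate}
\item[(a)] There is a meagre subset of the Fr\'echet space $\mathcal D^\infty$ such that every smooth admissible equilibrium whose boundary data lie outside it is nondegenerate.
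\item[(b)] A constant field is nondegenerate in every domain in which it is admissible, for instance between any two disjoint smooth graphs over $\T^2$ if the field is vertical.
\item[(c)] In $\T^2\times(0,L)$, the equilibrium $(0,0,W(x,y))$ is nondegenerate for every smooth $W>0$.
\item[(d)] Every smooth admissible equilibrium $B_0$ is nondegenerate in $\Omega_t=\{\theta<t\}$ for all small $t>0$. If $B_0$ and $\theta$ are real analytic near $\overline\Omega$, this holds for all but finitely many $t\in(0,1]$.
\end{enumerate}
\end{teor}

The third result shows that case (b) occurs, and that uniqueness fails for large data.

\begin{teor}\label{T3}
Let $L>0$, $\Omega=\T^2\times(0,L)$ and $B_{a,c}=(c+a\sin2y,\,0,\,1)$. There are $a_*>0$ and $c_*\in\R$ such that $B_{a_*,c_*}$ is degenerate. Every $C^\infty$ neighbourhood of it contains a field $B_{a,c}$ and a smooth equilibrium $B$ that depends on $x$ and satisfies $\tr B=\tr B_{a,c}$. The translates of $B$ in $x$ form a circle of solutions of \eqref{mhs}, all with $B_3>0$ and with the same boundary values.
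\end{teor}

For $B_0=(0,0,1)$, Theorems \ref{T1}(a) and \ref{T2}(b) give the main theorem of \cite{ASV} with one derivative less, and with uniqueness among Lipschitz fields. By Theorem \ref{T2}(c), the normal data in the slab may be far from constant. Compared with \cite{SV1}, the current of $B_0$ is arbitrary, the data are rougher, and the hypothesis is shown to be necessary, generic and not automatic. On the other hand we take $B_0$ smooth, while \cite{SV1} allows finite regularity. We do not decide whether a solution exists for all large data. Nor do we treat unbounded domains, as in \cite{SV2}, or domains in which $\Om$ and $\Op$ meet.

The proof does not use an integral equation for the inflow current. As in the time dependent theory \cite{AKM,GKM}, the data determine the normal derivative of $P$ on $\Om$. Hence the inflow current is controlled by the data up to terms of lower order. The current of $B_0$ produces a term that is neither small nor compact, but an exponential weight along the field lines absorbs it. The linearized problem is then Fredholm, and a Carleman estimate shows that the inflow data detect its whole cokernel. An iteration in two norms, as in \cite{Alber}, reduces the nonlinear problem to finite dimensions.

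Genericity follows from Sard's theorem, in the manner of Smale \cite{Smale} and of Saut and Temam \cite{ST} for the Navier--Stokes equations. For Theorem \ref{T3} we show that the instability of the Kolmogorov flow $(\sin2y,0)$ survives a weak cross flow. An eigenvalue must therefore cross the imaginary axis as $a$ grows, and the constant $c$ moves the crossing point to the origin. A degree argument of Hopf bifurcation type \cite{AY,IV} then gives the solutions.

\subsection{Plan of the paper}
Section \ref{S2} collects classical estimates and some integral identities. Section \ref{S3} contains the linear theory. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S4}, \ref{S5} and \ref{S6}. The degree argument is given in Appendix \ref{SA}.

\section{Preliminaries: classical estimates and auxiliary results}\label{S2}

\subsection{Elliptic estimates}
For $k\ge1$ we use the Schauder estimates for the div-curl system and for the Neumann problem \cite{ADN,BvW}:
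\begin{align}
\norm{u}_{k,\alpha}&\le C\big(\norm{\curl u}_{k-1,\alpha}+\norm{\dive u}_{k-1,\alpha}+\norm{u\cdot n}_{C^{k,\alpha}(\partial\Omega)}+\norm{u}_\infty\big),\label{divcurl}\\
\norm{u}_{k,\alpha}&\le C\big(\norm{\Delta u}_{k-2,\alpha}+\norm{\partial_nu}_{C^{k-1,\alpha}(\partial\Omega)}+\norm{u}_\infty\big).\label{neumann}
\end{align}
Here $\norm{\cdot}_{-1,\alpha}$ stands for $\norm{\cdot}_\infty$. We also use that a boundary field in $H^{1/2}$ with zero total flux has a divergence free extension, bounded in $H^1$ by its $H^{1/2}$ norm \cite[Ch.~III]{Galdi}.

Suppose that $\nabla\theta\ne0$ in $\overline\Omega$. Put $\varphi=e^{-\nu\theta}$ with $\nu$ fixed and large, and $|u|_s=\norm{e^{s\varphi}u}$. The Carleman estimate for the Laplacian \cite[Ch.~VIII]{Hor} states that, for $u\in H^2_0(\Omega)$ and all large $s$,
\begin{equation}\label{carleman}
s^{-1/2}|\nabla^2u|_s+s^{1/2}|\nabla u|_s+s^{3/2}|u|_s\le C|\Delta u|_s .
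\end{equation}
It passes to quotients of $\R^3$ by a partition of unity.

\subsection{A weighted estimate for the transport problem}

\begin{lema}\label{transport}
Let $B$ be smooth and admissible, with $\norm{B}_{1,\alpha}\le K$ and $B\cdot\nabla\theta\ge1/K$. If $u,G\in C^\alpha$ and $B\cdot\nabla u=G$, then for $\kappa\ge1$
\[
\norm{e^{-\kappa\theta}u}_\alpha\le C\kappa^{\alpha-1}\norm{e^{-\kappa\theta}G}_\alpha+C_\kappa\norm{u}_{C^\alpha(\Om)},
\]
where $C$ and $C_\kappa$ depend on $K$, and $C$ does not depend on $\kappa$.
\end{lema}

\begin{proof}
The flow of $B/(B\cdot\nabla\theta)$ gives coordinates $(\sigma,t)\in\Om\times[0,1]$ with $t=\theta$. They are bi-Lipschitz, with constants depending on $K$. With $\tilde G=e^{-\kappa\theta}G/(B\cdot\nabla\theta)$ we have
\[
e^{-\kappa t}u(\sigma,t)=e^{-\kappa t}u(\sigma,0)+I,\qquad I=\int_0^te^{-\kappa(t-t')}\tilde G(\sigma,t')\,dt'.
\]
The supremum of $I$ and its H\"older seminorm in $\sigma$ are at most $\norm{\tilde G}_\alpha/\kappa$. Also $|\partial_tI|\le2\norm{\tilde G}_\infty$. Interpolation bounds the seminorm in $t$ by $2\kappa^{\alpha-1}\norm{\tilde G}_\alpha$.
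\end{proof}

\subsection{Integral identities}
For an admissible field $B$ and a matrix field $A$ we consider the linear problem
\begin{equation}\label{lin}
B\cdot\nabla b+Ab+\nabla q=F,\qquad\dive b=0,\qquad\tr b=d=(h,f).
\end{equation}
Unless stated otherwise, $q$ has mean zero.

\begin{lema}\label{identities}
Let $B$ be Lipschitz, let $A$ be bounded, and let $(b,q)\in H^1\times H^1$ solve \eqref{lin}. If $d=0$, then for every smooth $\rho=\rho(\theta)$ and every $\phi\in H^2$ with $\partial_n\phi=0$,
\begin{gather}
\frac12\int_{\Op}\rho\,(B\cdot n)|b|^2-\frac12\int_\Omega\rho'(B\cdot\nabla\theta)|b|^2=\int_\Omega\rho\,(F-Ab)\cdot b+\int_\Omega\rho'q\,b\cdot\nabla\theta,\label{energy}\\
\int_\Omega q\,\Delta\phi=\int_\Omega(Ab+b\cdot\nabla B-F)\cdot\nabla\phi+\int_{\Op}(B\cdot n)\,b\cdot\nabla\phi.\label{pressure}
\end{gather}
For any $d$, and any smooth $(v,r)$ with $\dive v=0$, $v=0$ on $\Op$ and $v\cdot n=0$ on $\Om$,
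\begin{equation}\label{green}
\int_\Omega F\cdot v=\int_\Omega b\cdot(-B\cdot\nabla v+A^Tv+\nabla r)+\int_{\Om}h\cdot\big((B\cdot n)v-rn\big)-\int_{\Op}fr.
\end{equation}
\end{lema}

\begin{proof}
Multiply the equation by $\rho b$, by $\nabla\phi$ and by $v$, and integrate by parts. For \eqref{pressure}, note that $\int b\cdot\nabla(B\cdot\nabla\phi)=0$, so that $\int b_iB_j\partial_i\partial_j\phi=-\int(b\cdot\nabla B)\cdot\nabla\phi$.
\end{proof}

Taking $\rho=1$, and then $\rho=e^{-\kappa\theta}$ with $\kappa$ large, we obtain for $d=0$
\begin{equation}\label{L2}
\norm{b}_{L^2(\Op)}\le C(\norm{b}+\norm{F}),\qquad\norm{b}\le C(\norm{q}+\norm{F}).
\end{equation}

\section{The linearized problem}\label{S3}

In Propositions \ref{apriori} and \ref{fredholm}, the matrix $A$ and the unknowns may be complex valued.

\subsection{H\"older estimates}
For $\kappa\ge1$ put $[u]_k=\sum_{|\beta|=k}\norm{e^{-\kappa\theta}\partial^\beta u}_\alpha$. Then $[u]_k+\norm{u}$ is a norm equivalent to $\norm{u}_{k,\alpha}$, with constants depending on $\kappa$.

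\begin{prop}\label{apriori}
Let $k\ge1$. Let $B$ and $A$ be smooth, with $B$ admissible, $B\cdot\nabla\theta\ge1/K$ and
\[
\norm{B}_{\max(1,k-1),\alpha}+\norm{A}_{k,\alpha}\le K.
\]
If $b,q,F\in C^{\max(k,2),\alpha}$ satisfy \eqref{lin}, then for $\kappa\ge\kappa_0$
\begin{equation}\label{tame}
[b]_k\le C\kappa^{\alpha-1}\norm{b}_{1,\alpha}[B]_k+C_\kappa\big(\norm{F}_{k,\alpha}+\norm{d}_{k,\alpha}+\norm{b}\big).
\end{equation}
The first term on the right is absent if $k=1$. The constants depend on $B$ and $A$ only through $K$, and $C$ does not depend on $\kappa$.
\end{prop}

\begin{proof}
Let $R=\norm{F}_{k,\alpha}+\norm{d}_{k,\alpha}+\norm{b}_{C^k}$.

\emph{Step 1: the pressure near $\Om$.} The equation gives $\norm{q}_{C^k}\le CR$. Its divergence is
\begin{equation}\label{lapq}
\Delta q=\dive(F-Ab)-\partial_iB_j\,\partial_jb_i,
\end{equation}
so $\norm{\Delta q}_{k-2,\alpha}\le CR$. On $\Om$ we have $n\cdot\partial_nb=-\dive_\tau h$, where $\dive_\tau$ is the tangential trace of the gradient. Therefore
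\begin{equation}\label{dnq}
\partial_nq=n\cdot(F-Ah-B_\tau\cdot\nabla h)+(B\cdot n)\dive_\tau h\qquad\text{on }\Om,
\end{equation}
and this is bounded by $CR$ in $C^{k-1,\alpha}$. Multiply $q$ by a cutoff that equals $1$ near $\Om$ and $0$ near $\Op$. Then \eqref{neumann} bounds $q$ by $CR$ in $C^{k,\alpha}$ near $\Om$.

\emph{Step 2: the field on $\Om$.} Differentiating the equation $k-1$ times bounds $B\cdot\nabla\partial^\beta b$ by $CR$ in $C^\alpha(\Om)$, for $|\beta|=k-1$. The purely tangential derivatives of order $k$ are controlled by $h$ and by lower derivatives of $b$. Since $B$ is transversal, $\norm{\nabla^kb}_{C^\alpha(\Om)}\le CR$.

\emph{Step 3: transport of the current.} The field $\omega=\curl b$ satisfies
\[
B\cdot\nabla\omega=\curl(F-Ab)-\nabla B_j\times\partial_jb .
\]
Apply $\partial^\beta$ with $|\beta|=k-1$. Then $B\cdot\nabla\partial^\beta\omega$ is the sum of $\partial^\beta\curl(F-Ab)$ and of products $\partial^lB\,\partial^{k+1-l}b$ with $1\le l\le k$. In the weighted $C^\alpha$ norm, the products with $l=1$ and the top order part of $\partial^\beta\curl(Ab)$ are at most $C[b]_k$. The products with $l=k\ge2$ are at most $C\norm{b}_{1,\alpha}[B]_k$. All other terms are at most $C_\kappa R$. Lemma \ref{transport} and Step 2 give
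\[
[\omega]_{k-1}\le C\kappa^{\alpha-1}\big([b]_k+\norm{b}_{1,\alpha}[B]_k\big)+C_\kappa R .
\]

Now apply \eqref{divcurl} to $e^{-\kappa\theta}b$. Terms in which the weight is differentiated contain at most $k-1$ derivatives of $b$. Hence $[b]_k\le C[\omega]_{k-1}+C_\kappa R$. For large $\kappa$ we absorb $C\kappa^{\alpha-1}[b]_k$. Finally we interpolate $\norm{b}_{C^k}$ between $\norm{b}_{k,\alpha}$ and $\norm{b}$.
\end{proof}

\subsection{The Fredholm property}
Let $B$ and $A$ be smooth, with $B$ admissible. For $k\ge2$ define the Banach spaces
\[
X_k=\{(b,q)\in C^{k,\alpha}\times C^{k,\alpha}/\mathrm{const}:\ \dive b=0,\ B\cdot\nabla b+\nabla q\in C^{k,\alpha}\},\qquad Y_k=C^{k,\alpha}\times\mathcal D^{k,\alpha},
\]
where $X_k$ carries the graph norm. Let $T:X_k\to Y_k$ send $(b,q)$ to the pair $(F,d)$ in \eqref{lin}. The adjoint problem is
\begin{equation}\label{adj}
-B\cdot\nabla v+A^Tv+\nabla r=G,\quad\dive v=0,\quad v=0\text{ on }\Op,\quad v\cdot n=0\text{ on }\Om .
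\end{equation}
It has the form \eqref{lin}, with $-B$ in place of $B$ and the two boundary components exchanged.

Let $N$ and $N^*$ be the spaces of smooth fields $b$ and $v$ that solve the two homogeneous problems. For $v\in N^*$ we normalize $r$ to have mean zero on $\Om$, and we put
\[
h_v=(B\cdot n)v-rn\quad\text{on }\Om,\qquad\ell_v(d)=\int_{\Om}h\cdot h_v-\int_{\Op}fr .
\]

\begin{prop}\label{fredholm}
The operator $T$ is Fredholm of index zero, its kernel is $N$, and $\dim N=\dim N^*$. For smooth $(F,d)$, problem \eqref{lin} has a smooth solution if and only if $\int_\Omega F\cdot v=\ell_v(d)$ for all $v\in N^*$.
\end{prop}

\begin{proof}
By \eqref{tame} and interpolation, $\norm{(b,q)}_{X_k}\le C(\norm{T(b,q)}_{Y_k}+\norm{b})$. So $T$ has closed range and finite dimensional kernel for every $A$. The index of semi-Fredholm operators is locally constant \cite[Ch.~IV]{Kato}, so it does not depend on $A$. To compute it we take $A=(DB)^T$. The equation becomes
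\[
\curl b\times B+\nabla H=F,\qquad H=q+B\cdot b .
\]

\emph{Step 1: an auxiliary problem.} Prescribe $F$, $f$, and the values $g=b_\tau$ and $H_0=H$ on $\Om$, all in $C^{k,\alpha}$. We claim that there is exactly one solution $(b,q)$ of class $C^{k,\alpha}$.

For existence we use Weber's representation. Solve successively
\begin{equation}\label{weber}
\begin{aligned}
&B\cdot\nabla\gamma+(DB)^T\gamma=F,&&\gamma_\tau=g\ \text{ and }\ B\cdot\gamma=H_0\ \text{ on }\Om,\\
&\Delta\chi=\dive\gamma,&&\chi=0\text{ on }\Om,\quad\partial_n\chi=\gamma\cdot n-f\text{ on }\Op .
\end{aligned}
\end{equation}
Since $B$ is smooth, $\gamma\in C^{k,\alpha}$ and $\chi\in C^{k+1,\alpha}$. Then $b=\gamma-\nabla\chi$ and $q=B\cdot\nabla\chi$ solve the problem.

For uniqueness, let the data vanish. Then $B\cdot\nabla H=0$, so $H=0$, and $\curl b=\varsigma B$ with $B\cdot\nabla\varsigma=0$. As $b_\tau=0$ on $\Om$, we have $\varsigma=0$ there, and hence everywhere. Since $\Om$ is a deformation retract of $\overline\Omega$, it follows that $b=\nabla\chi$ with $\chi=0$ on $\Om$. This $\chi$ is harmonic and $\partial_n\chi=0$ on $\Op$, so $b=0$.

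\emph{Step 2: the index.} Take $F,g,f=0$ in Step 1, and let $\mathcal MH_0=\psi:=b\cdot n|_{\Om}$. The operator $\mathcal M$ annihilates constants, and its values have mean zero. In the coordinates $(F,g,f,H_0)$ on $X_k$, the operator $T$ is triangular. Its diagonal consists of identities and of $\mathcal M$, acting from functions modulo constants to functions of mean zero. Hence it suffices to show that $\mathcal M$ is Fredholm of index zero on $C^{k,\alpha}(\Om)$.

Let $\mathcal N$ send Neumann data on $\Om$ to the trace on $\Om$ of the harmonic function with these data that vanishes on $\Op$. This is a classical pseudo-differential operator with principal symbol $|\xi|^{-1}$ \cite{Taylor}. By \eqref{lapq} and \eqref{dnq} with $h=\psi n$, we have $\Delta q\in C^{k-1,\alpha}$ and $\partial_nq+B_\tau\cdot\nabla\psi\in C^{k,\alpha}(\Om)$. Elliptic regularity near $\Om$ gives
\[
q|_{\Om}+\mathcal N(B_\tau\cdot\nabla\psi)\in C^{k+1,\alpha},
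\]
with norm at most $C\norm{H_0}_{k,\alpha}$. Since $H_0=q+(B\cdot n)\psi$, the operator $E\mathcal M-I$ is compact, where
\[
E=B\cdot n-\mathcal N\,B_\tau\cdot\nabla .
\]
The principal symbol of $E$ is $B\cdot n-iB_\tau\cdot\xi/|\xi|$. Scaling $B_\tau$ to zero deforms $E$, through elliptic operators of order zero, to multiplication by $B\cdot n\neq0$. So $E$ is Fredholm of index zero on $C^{k,\alpha}$ \cite{Taylor}, and so is $\mathcal M$.

\emph{Step 3: regularity and range.} Let $N_k$ and $N_l^*$ be the kernels of the two problems in the classes $C^{k,\alpha}$ and $C^{l,\alpha}$, with $k,l\geq2$. By \eqref{green}, each nonzero $v\in N_l^*$ defines a nonzero functional that vanishes on the range of $T$. Since the index is zero, $\dim N_l^*\le\dim N_k$. By symmetry, equality holds for all $k,l$. Thus the kernels consist of smooth fields, and these functionals describe the range exactly. If smooth data satisfy the conditions, there is a solution in every $X_k$. Any two of these differ by an element of $N$, so they are smooth.
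\end{proof}

\subsection{Unique continuation from the inflow boundary}

\begin{prop}\label{ucp}
If $A$ is real, $v\in N^*$ and $h_v=0$, then $v=0$.
\end{prop}

\begin{proof}
Since $v$ is tangent to $\Om$, both $v$ and $r$ vanish there. The equation on $\Om$ reads $(B\cdot n)\partial_nv=(\partial_nr)n$, and $\partial_nv$ is tangent because $\dive v=0$. Hence $\nabla v$ and $\nabla r$ also vanish on $\Om$. As in \eqref{lapq}, we have $|\Delta r|\le C(|v|+|\nabla v|)$.

Fix $t\in(0,1)$ and a cutoff $\chi(\theta)$ that equals $1$ for $\theta\le t$ and $0$ near $\theta=1$. Put $u=\chi r\in H_0^2$ and $Y=\chi\,(v,\nabla v)$. By the equation and its derivative,
\[
|\Delta u|\le C|Y|+C\mathbf 1_{\theta\ge t},\qquad|B\cdot\nabla Y|\le C(|Y|+|\nabla u|+|\nabla^2u|)+C\mathbf 1_{\theta\ge t}.
\]
Since $Y=0$ on $\partial\Omega$, we have $\int e^{2s\varphi}Y\cdot(B\cdot\nabla Y)=-s\int e^{2s\varphi}(B\cdot\nabla\varphi)|Y|^2$. As $B\cdot\nabla\varphi<0$, this gives $s|Y|_s\le C|B\cdot\nabla Y|_s$. Put $\varphi_t=e^{-\nu t}$. Then \eqref{carleman} yields
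\[
s|Y|_s\le Cs^{1/2}\big(|Y|_s+e^{s\varphi_t}\big).
\]
So $|Y|_s\le Ce^{s\varphi_t}$ for large $s$. Letting $s\to\infty$ shows that $Y=0$ where $\varphi>\varphi_t$, that is, where $\theta<t$. Since $t$ was arbitrary, $v=0$.
\end{proof}

\subsection{A uniformly invertible extension}
From now on $B_0$ is a smooth admissible equilibrium, $A_0=DB_0$, and $N$, $N^*$, $h_v$, $\ell_v$ refer to $(B_0,A_0)$. Let $\Pi$ be the $L^2$-orthogonal projection onto $N$, and let
\[
V=\{(h_v,0):v\in N^*\}\subset\mathcal D^\infty .
\]
By Propositions \ref{fredholm} and \ref{ucp}, $\dim V=\dim N$. Since $\ell_v(h_v,0)=\int_{\Om}|h_v|^2$, the pairing $(\eta,v)\mapsto\ell_v(\eta)$ on $V\times N^*$ is nondegenerate. Given $(F,d)$ and $w\in N$, we look for $(b,q)$ and $\eta\in V$ such that
\begin{equation}\label{ext}
B\cdot\nabla b+Ab+\nabla q=F,\qquad\dive b=0,\qquad\tr b=d+\eta,\qquad\Pi b=w .
\end{equation}

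\begin{prop}\label{extended}
There are $\delta_0,C>0$ with the following property. Let $B$ be divergence free, with $\norm{B-B_0}_{W^{1,\infty}}+\norm{A-A_0}_\infty\le\delta_0$. Then every $H^1$ solution of \eqref{ext} satisfies
\begin{equation}\label{L2ext}
\norm{b}+|\eta|\le C\big(\norm{F}+\norm{d}_{H^{1/2}}+|w|\big).
\end{equation}
If $B,A,F,d$ are smooth, then \eqref{ext} has a unique solution, and it is smooth.
\end{prop}

\begin{proof}
If the estimate fails, there are $(B_m,A_m)\to(B_0,A_0)$ and solutions with $\norm{b_m}+|\eta_m|=1$ whose data $(F_m,d_m,w_m)$ tend to zero. Identity \eqref{green} with $v\in N^*$ gives $\ell_v(\eta_m)\to0$, so $\eta_m\to0$. After subtracting a divergence free extension of the boundary values, which tends to zero in $H^1$, we may assume that $\tr b_m=0$ and $\norm{b_m}\to1$.

By Proposition \ref{fredholm}, the adjoint problem \eqref{adj} for $(B_0,A_0)$ has a smooth solution for every smooth $G\perp N$. Then \eqref{green} gives $\int b_m\cdot G\to0$. Since also $\Pi b_m\to0$, we have $b_m\rightharpoonup0$ in $L^2$.

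By \eqref{L2}, $b_m$ is bounded in $L^2(\Op)$. Let $\phi_m$ have mean zero and solve $\Delta\phi_m=q_m$, $\partial_n\phi_m=0$. Then \eqref{pressure} gives
\[
\norm{q_m}^2\le C\big(\norm{\nabla\phi_m}+\norm{\nabla\phi_m}_{L^2(\Op)}\big)\le C\norm{q_m}.
\]
So $q_m$ is bounded. The equation shows that $\nabla q_m\to0$ in distributions. Hence $q_m\rightharpoonup0$ in $L^2$ and $\phi_m\rightharpoonup0$ in $H^2$. By compactness of the embedding and of the trace, the middle term above tends to zero. Thus $\norm{q_m}\to0$, and \eqref{L2} gives $\norm{b_m}\to0$, a contradiction.

For smooth coefficients, \eqref{ext} defines an operator $X_k\times V\to Y_k\times N$ of index zero. It is injective by \eqref{L2ext}, and hence bijective for every $k\ge2$.
\end{proof}

\section{The fixed point argument and proof of Theorem \ref{T1}}\label{S4}

The next result describes all equilibria near $B_0$, whether or not $B_0$ is degenerate.

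\begin{prop}\label{chart}
There are $\varepsilon,\delta,\gamma,C>0$ such that the following holds for $d\in\mathcal D^{1,\alpha}$ and $w\in N$ with $\norm{d}_{1,\alpha}+|w|\le\varepsilon$.
\begin{enumerate}
\item[(i)] There is exactly one pair $B=B(d,w)$, $\eta=\eta(d,w)\in V$ such that $B$ is an equilibrium and
\[
\tr B=\tr B_0+d+\eta,\qquad\Pi(B-B_0)=w,\qquad\norm{B-B_0}_{W^{1,\infty}}\le\delta .
\]
The field $B$ is admissible, and $\norm{B-B_0}_{1,\alpha}+|\eta|\le C(\norm{d}_{1,\alpha}+|w|)$.
\item[(ii)] The map $(d,w)\mapsto(B,\eta)$ is Lipschitz from $H^{1/2}\times N$ to $L^2\times V$.
\item[(iii)] If $d\in\mathcal D^{k,\alpha}$ with $k\geq2$, then $\norm{B-B_0}_{k,\alpha}\le C_k(\norm{d}_{k,\alpha}+|w|)$, where $C_k$ depends on an upper bound for $\norm{d}_{k-1,\alpha}$.
\item[(iv)] Let $d$ be smooth. Define $M(d,w):N\to V$ by $M(d,w)\dot w=\dot\eta$, where $(\dot b,\dot\eta)$ solves \eqref{ext} with coefficients $(B,DB)$ and data $(0,0,\dot w)$. Then, whenever $\norm{d}_{1,\alpha}+|w+\dot w|\le\varepsilon$,
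\[
|\eta(d,w+\dot w)-\eta(d,w)-M(d,w)\dot w|\le C|\dot w|^{1+\gamma}.
\]
The map $M(d,w)$ is singular if and only if $B(d,w)$ is degenerate.
\end{enumerate}
\end{prop}

\begin{proof}
Assume first that $d$ is smooth. Put $b^0=0$, and let $(b^{m+1},\eta^{m+1})$ solve \eqref{ext} with $B=B_0+b^m$, $A=A_0$ and $F=0$. Fix a small $\delta_1>0$. If $\norm{b^m}_{1,\alpha}\le\delta_1$, then Proposition \ref{extended} and \eqref{tame} with $k=1$ give
\[
\norm{b^{m+1}}_{1,\alpha}+|\eta^{m+1}|\le C_0(\norm{d}_{1,\alpha}+|w|).
\]
If $C_0\varepsilon\le\delta_1$, all iterates are therefore defined, smooth and subject to this bound.

The difference $b^{m+1}-b^m$ solves \eqref{ext} with $B=B_0+b^m$, $d=0$, $w=0$ and $F=-(b^m-b^{m-1})\cdot\nabla b^m$. By \eqref{L2ext},
\[
\norm{b^{m+1}-b^m}+|\eta^{m+1}-\eta^m|\le C\varepsilon\norm{b^m-b^{m-1}} .
\]
For small $\varepsilon$ the iterates converge in $L^2$, and by interpolation in $C^1$. The limit satisfies $(B_0+b)\cdot\nabla b+b\cdot\nabla B_0+\nabla q=0$. Thus $B=B_0+b$ is an equilibrium with the required boundary values.

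We prove (iii) for the iterates by induction on $k$. If they are bounded in $C^{k-1,\alpha}$, then \eqref{tame} applies with a fixed $K$. Choose $\kappa\geq\kappa_0$ so that $C\kappa^{\alpha-1}\delta_1\le\frac12$. Since $[B_0+b^m]_k\le[B_0]_k+[b^m]_k$, we get
\[
[b^{m+1}]_k\le\tfrac12[b^m]_k+C_\kappa'(\norm{d}_{k,\alpha}+|w|).
\]
This bounds the iterates in $C^{k,\alpha}$, with no new condition on $\varepsilon$.

For $d\in\mathcal D^{k,\alpha}$, mollify $d$ and restore the flux condition by adding a constant to $f$. The approximations converge in $C^1$, and their $C^{l,\alpha}$ norms are bounded by multiples of $\norm{d}_{l,\alpha}$ for $1\le l\le k$. After reducing $\varepsilon$ by a fixed factor, the Arzel\`a--Ascoli theorem gives a solution with the stated bounds.

The difference of two equilibria $B,B'$ solves $B\cdot\nabla b+(DB')b+\nabla q=0$. If both are $\delta$-close to $B_0$ in $W^{1,\infty}$ and $\delta$ is small, \eqref{L2ext} applies. This proves uniqueness and (ii).

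For (iv), let $e=B(d,w+\dot w)-B(d,w)$. Then $e-\dot b$ solves \eqref{ext} with coefficients $(B,DB)$ and data $(-e\cdot\nabla e,0,0)$. By (ii), $\norm{e}\le C|\dot w|$. Interpolation with the $C^{1,\alpha}$ bound gives $\norm{\nabla e}_\infty\le C|\dot w|^\gamma$ for some $\gamma>0$. Now \eqref{L2ext} gives the expansion. Finally, by uniqueness in \eqref{ext}, the map $\dot b\mapsto\Pi\dot b$ is a bijection from the solutions of \eqref{kernel} at $B$ onto $\ker M(d,w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The space $N$ is finite dimensional by Proposition \ref{fredholm}. If $N=0$, then $V=0$, and (a) is Proposition \ref{chart}. The pressure $p=-P-\frac12|B|^2$ has the regularity of $B$, because $\nabla P=-B\cdot\nabla B$.

For (b), take $v\in N^*\setminus\{0\}$ and $d=(h_v,0)$. If $\tr B=\tr B_0+td$, then $b=B-B_0$ solves \eqref{lin} with coefficients $(B_0,A_0)$ and $F=-b\cdot\nabla b$. By \eqref{green},
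\[
t\int_{\Om}|h_v|^2=-\int_\Omega(b\cdot\nabla b)\cdot v=\int_\Omega b\cdot(b\cdot\nabla v)-t^2\int_{\Om}(h_v\cdot n)(h_v\cdot v).
\]
Since $h_v\ne0$ by Proposition \ref{ucp}, we obtain $|t|\le C\norm{b}^2+Ct^2$.
\end{proof}

\section{Nondegenerate equilibria and proof of Theorem \ref{T2}}\label{S5}

\subsection{Generic data}
Let $\mathcal S$ be the set of degenerate smooth admissible equilibria. For $B_0\in\mathcal S$ and a small $\rho>0$, put
\[
Z=\{\tr(B-B_0):B\in\mathcal S,\ \norm{B-B_0}_{1,\alpha}\le\rho\}.
\]
The $C^\infty$ topology on $\mathcal S$ is separable and metrizable, so countably many of these balls cover $\mathcal S$. It is therefore enough to show that $Z$ is closed and has empty interior in $\mathcal D^\infty$.

Each $B$ in the ball equals $B(\tr(B-B_0),\Pi(B-B_0))$. By Proposition \ref{chart}(iii), a sequence of such fields whose data converge in $\mathcal D^\infty$ has a subsequence that converges in $C^\infty$. The limit is degenerate, because Proposition \ref{extended} with $N=0$ shows that nondegeneracy is an open condition. So $Z$ is closed.

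Fix $d\in Z$. Suppose that $\eta\in V$ and $d+\eta\in Z$, and let $B$ be a corresponding degenerate equilibrium. By uniqueness, $B=B(d,w)$ and $\eta=\eta(d,w)$ with $w=\Pi(B-B_0)$. By Proposition \ref{chart}(iv), $\eta$ is a critical value of $\eta(d,\cdot)$. This map is Lipschitz between spaces of the same positive dimension. By the area formula, its critical values have measure zero in $V$. Thus $d$ is not an interior point of $Z$, which proves (a).

\subsection{Constant fields}
Let $(b,q)$ solve \eqref{kernel} with $B_0$ constant. Identity \eqref{energy} with $\rho=1$ gives $b=0$ on $\Op$. Then \eqref{pressure} gives $q=0$, and \eqref{L2} gives $b=0$. This proves (b).

\subsection{Vertical fields in the slab}
Let $B_0=(0,0,W)$ and let $(b,q)$ solve \eqref{kernel}. In this subsection $\nabla$ and $\dive$ act in $(x,y)$, and $b_\tau=(b_1,b_2)$. Put $\xi=W^{-1}\int_0^zb_\tau\,dz'$. Then $b_\tau=W\xi_z$ and $b_3=-\dive(W\xi)$, and the equations become
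\[
W^2\xi_{zz}=-\nabla q,\qquad q_z=W^2\dive\xi_z,\qquad\xi=\xi_z=0\ \text{ at }z=0 .
\]
The first equation shows that $W^2\xi=\nabla\psi$ for some $\psi$. At $z=L$, the condition $b_3=0$ reads $\dive(W^{-1}\nabla\psi)=0$ on $\T^2$. Hence $\xi(\cdot,L)=0$.

With $q_0=q(\cdot,0)$, the two equations combine to
\begin{equation}\label{xi}
W^2\xi_{zz}+\nabla(W^2\dive\xi)=-\nabla q_0 .
\end{equation}
Multiplying by $\xi_z$, we see that
\[
\int_{\T^2}\Big(\tfrac12W^2|\xi_z|^2-\tfrac12W^2(\dive\xi)^2+\xi\cdot\nabla q_0\Big)
\]
does not depend on $z$. It vanishes at $z=0$, so $\xi_z(\cdot,L)=0$. Therefore $\zeta=\xi_z$ solves \eqref{xi} with zero right hand side and vanishes at both ends. Multiplying by $\zeta$ gives $\int_\Omega W^2(|\zeta_z|^2+(\dive\zeta)^2)=0$. So $\zeta=0$ and $b=0$, which proves (c).

\subsection{Truncated domains}
Let $(b,q)$ solve \eqref{kernel} in $\Omega_t$. All norms below are taken over $\Omega_t$ or its boundary, and the constants do not depend on $t$. Identity \eqref{energy}, with $\rho=1$ and with $\rho=t-\theta$, gives
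\[
\norm{b}_{L^2(\partial\Omega_t)}\le C\norm{b},\qquad\norm{b}^2\le Ct\norm{b}^2+C\Big|\int_{\Omega_t}q\,b\cdot\nabla\theta\Big| .
\]
The field $(\theta-t)b$ vanishes on $\partial\Omega_t$ and has divergence $b\cdot\nabla\theta$. So there is $\phi$ with $\Delta\phi=b\cdot\nabla\theta$, $\partial_n\phi=0$ and $\norm{\nabla\phi}\le t\norm{b}$.

The level sets of $\theta$ have bounded curvature. Integration by parts and the trace inequality in a layer of width $t$ therefore give
\[
\norm{\nabla^2\phi}^2\le\norm{\Delta\phi}^2+C\norm{\nabla\phi}^2_{L^2(\partial\Omega_t)},\qquad
\norm{\nabla\phi}^2_{L^2(\partial\Omega_t)}\le Ct^{-1}\norm{\nabla\phi}^2+C\norm{\nabla\phi}\norm{\nabla^2\phi}.
\]
Hence $\norm{\nabla^2\phi}\le C\norm{b}$ and $\norm{\nabla\phi}_{L^2(\partial\Omega_t)}\le Ct^{1/2}\norm{b}$. Now \eqref{pressure} yields $|\int q\,b\cdot\nabla\theta|\le Ct^{1/2}\norm{b}^2$. Thus $b=0$ when $t$ is small.

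Assume next that $B_0$ and $\theta$ are analytic. Given $(F,H_0)$, let $b$ be the field obtained from \eqref{weber} in $\Omega_t$, with $B=B_0$, $g=0$ and $f=0$. Put
\[
S_t(F,H_0)=\big(F+(A_0-A_0^T)b,\ b\cdot n|_{\Om}\big).
\]
We work in $C^{2,\alpha}$, with $H_0$ taken modulo constants and the second component of mean zero. This is $T$ written in the coordinates of Step 1 of the proof of Proposition \ref{fredholm}, restricted to $g=f=0$. So it is Fredholm of index zero, and it is invertible exactly when $B_0$ is nondegenerate in $\Omega_t$.

Identify $\Omega$ with $\Omega_t$ by the map $(\sigma,s)\mapsto(\sigma,ts)$ in the coordinates of Lemma \ref{transport}. The two problems in \eqref{weber} become a linear ordinary differential equation in $s$ and a uniquely solvable elliptic problem on a fixed domain. Their coefficients are analytic in $t$, with values in $C^m$ for every $m$. Hence $S_t$ is an analytic family on $(0,1]$, and it is invertible for small $t$. By the analytic Fredholm theorem it is invertible for all but finitely many $t$. This proves (d). \qed

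\section{Non-uniqueness in the slab and proof of Theorem \ref{T3}}\label{S6}

Let $\Omega=\T^2\times(0,L)$ and $u(y)=\sin2y$. A field proportional to $e^{ikx}$ is said to be of \emph{mode} $k$. For fields of mode $k\ge1$ we consider the eigenvalue problem
\begin{equation}\label{spec}
(\lambda+ikau)b+\partial_zb+au'b_2\,e_1+\nabla q=0,\qquad\dive b=0,\qquad\tr b=0 .
\end{equation}
For $\lambda=ikc$ this is the mode $k$ part of \eqref{kernel} at $B_{a,c}$. The mode $0$ part of \eqref{kernel} has no nonzero solution. Indeed, $(0,b_2,b_3)$ then solves \eqref{kernel} for the constant field $e_3$, so it vanishes, and $\partial_zb_1=0$.

Problem \eqref{spec} is the restriction to mode $k$ of \eqref{lin}, with $B=e_3$ and a complex matrix $A$ that does not depend on $x$. For real $a$ and large $\re\lambda$, the operator $T$ is injective by the energy identity, and hence invertible. Its restriction to mode $k$ is therefore a holomorphic family of Fredholm operators of index zero, defined for $(a,\lambda)\in\C^2$. Near any point, the eigenvalues are the zeros of a holomorphic determinant in $(a,\lambda)$. For each real $a$ they are isolated, by the analytic Fredholm theorem.

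\subsection{The spectrum}

\begin{lema}\label{spectrum}
\begin{enumerate}
\item[(i)] For $a=0$ there is no eigenvalue with $\re\lambda\ge0$.
\item[(ii)] For $a$ in a bounded subset of $[0,\infty)$, the pairs $(k,\lambda)$ such that $\lambda$ is an eigenvalue of mode $k$ with $\re\lambda\ge0$ form a bounded set.
\item[(iii)] For all large $a$ there is an eigenvalue of mode $1$ with $\re\lambda>0$.
\end{enumerate}
\end{lema}

\begin{proof}
Write $b(L)$ for the trace at $z=L$, with its $L^2(\T^2)$ norm, and similarly at $z=0$. A solution of \eqref{spec} satisfies
\begin{equation}\label{slabenergy}
\re\lambda\,\norm{b}^2+\tfrac12\norm{b(L)}^2\le a\norm{b}^2 .
\end{equation}
Its pressure solves $\Delta q=-2au'\partial_xb_2$, with $q_z=0$ at $z=0$ and $q_z=\dive_\tau b_\tau$ at $z=L$. Split $q=q_1+q_2$, where $q_1$ has zero Neumann data and $q_2$ is harmonic. The horizontal Fourier coefficients of $q_2$ are
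\[
\hat q_2(\xi,z)=i\xi\cdot\hat b_\tau(\xi,L)\,\frac{\cosh(|\xi|z)}{|\xi|\sinh(|\xi|L)},\qquad|\xi|\ge1 .
\]
Consequently, with $C$ independent of $a$, $k$ and $\lambda$,
\begin{equation}\label{slabq}
\norm{q_1}_{H^1}\le Ca\norm{b},\qquad\norm{q_1}_{H^2}\le Ca\norm{b}_{H^1},\qquad\norm{q_2}+\norm{\nabla_\tau q_2(0)}\le C\norm{b(L)} .
\end{equation}

(i) Here \eqref{slabenergy} gives $b(L)=0$, so $q=0$. Then $\partial_zb=-\lambda b$ and $b(0)=0$, so $b=0$.

(ii) Let $\norm{b}=1$ and $\omega=\curl b$. At $z=0$ we have $\partial_zb_\tau=-\nabla_\tau q$, and so $|\omega|=|\nabla_\tau q|$. By \eqref{slabenergy}, \eqref{slabq} and the trace inequality,
\[
\norm{\omega(0)}^2\le C\norm{q_1}_{H^1}\norm{q_1}_{H^2}+C\le C(1+\norm{b}_{H^1}).
\]
Moreover $|(\lambda+ikau+\partial_z)\omega|\le C(|\nabla b|+|b|)$. Multiplying by $e^{-2\kappa z}\bar\omega$ and using $\re\lambda\ge0$ gives
\[
\kappa\norm{e^{-\kappa z}\omega}^2\le\tfrac12\norm{\omega(0)}^2+C\norm{e^{-\kappa z}\omega}\big(\norm{e^{-\kappa z}\nabla b}+1\big).
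\]
For fields tangent to the flat boundary, $\norm{\nabla v}^2=\norm{\curl v}^2+\norm{\dive v}^2$. Applied to $v=e^{-\kappa z}b$, this gives $\norm{e^{-\kappa z}\nabla b}\le\norm{e^{-\kappa z}\omega}+C\kappa$. Fixing $\kappa$ large, we obtain $\norm{b}_{H^1}^2\le C(1+\norm{b}_{H^1})$. So $b$ is bounded in $H^1$. This bounds $k=\norm{\partial_xb}$, and pairing \eqref{spec} with $\bar b$ bounds $|\lambda|$.

(iii) Let $k=1$, $\lambda=a\mu$ and $q=a\pi$. Divide \eqref{spec} by $a$ and add a source:
\begin{equation}\label{scaled}
(\mu+iu)b+u'b_2\,e_1+a^{-1}\partial_zb+\nabla\pi=G,\qquad\dive b=0,\qquad\tr b=0 .
\end{equation}
By the \emph{limit problem} we mean this equation without the term $a^{-1}\partial_zb$, for $(b,\pi)\in L^2\times H^1$, with $\dive b=0$ and the sole boundary condition $b_3=0$ at $z=0,L$.

The planar flow $(\sin2y,0)$ on $\T^2$ is linearly unstable for the Euler equations in mode $1$ \cite{MS,Liu,FSV}. This means that, for some $\mu_0$ with $\re\mu_0>0$, the limit problem with $G=0$ has a smooth solution $b^0\ne0$ that is independent of $z$ and has $b^0_3=0$.

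The eigenvalues of the limit problem in $\re\mu>0$ are isolated. Indeed, an eigenfunction has $\pi\neq0$ and
\[
\pi=\Delta_N^{-1}\big(2iu'\pi_y/(\mu+iu)\big),
\]
where $\Delta_N$ is the Neumann Laplacian in mode $1$. The operator on the right is compact on $H^1$, holomorphic in $\mu$, and small for large $\re\mu$. Choose a closed disc $D\subset\{\re\mu>0\}$, centred at $\mu_0$, with no such eigenvalue on $\partial D$.

Suppose that, along a sequence $a\to\infty$, problem \eqref{spec} has no eigenvalue in $aD$. Then \eqref{scaled} with $G=b^0$ has a solution $b^a(\mu)$ that is holomorphic near $D$. We claim that $\norm{b^a(\mu)}$ is bounded on $\partial D$, uniformly for large $a$ in the sequence.

Consider solutions of \eqref{scaled} with $\mu\in\partial D$, $\norm{b}\le1$, $G=tb^0$ with $|t|\le1$, and $a\to\infty$. The energy identity gives $\norm{b(L)}^2\le Ca$. Since $\dive G=0$ and $G_3=0$, the bounds \eqref{slabq} remain valid. So $q_1/a$ is bounded in $H^1$ and $\norm{q_2}/a\to0$. Hence the pressures $\pi$ are precompact in $L^2$, and weak limits of $(b,\pi)$ solve the limit problem.

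Next, multiply the last two components of \eqref{scaled} by $(\bar b_2,\bar b_3)$ and use $\partial_yb_2+\partial_zb_3=-ib_1$. Multiply the first component by $\bar b_1$. This gives
\[
\re\mu\,\norm{(b_2,b_3)}^2\le\norm{\pi}\norm{b_1}+\norm{G}\norm{b},\qquad\re\mu\,\norm{b_1}\le2\norm{b_2}+\norm{\pi}+\norm{G},
\]
and therefore $\norm{b}\le C(\norm{\pi}+\norm{G})$.

If the claim were false, we could normalize a sequence of solutions so that $\norm{b}=1$ and $G\to0$. Any weak limit solves the homogeneous limit problem at a point of $\partial D$, so it vanishes. Then $\norm{\pi}\to0$, and hence $\norm{b}\to0$. This contradiction proves the claim.

For each $\mu\in\partial D$, the fields $b^a(\mu)$ now converge weakly to the unique solution $b^0/(\mu-\mu_0)$ of the limit problem. By dominated convergence,
\[
0=\oint_{\partial D}\langle b^a(\mu),b^0\rangle\,d\mu\longrightarrow\norm{b^0}^2\oint_{\partial D}\frac{d\mu}{\mu-\mu_0}\neq0,
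\]
which is absurd.
\end{proof}

Call $a\ge0$ \emph{unstable} if, for some $k\ge1$, problem \eqref{spec} has an eigenvalue with $\re\lambda>0$. Call it \emph{neutral} if there is one with $\re\lambda=0$. Let $a_*$ be the infimum of the unstable values. By Lemma \ref{spectrum}(i),(ii), small values of $a$ are neither unstable nor neutral. With (iii) this gives $0<a_*<\infty$. The unstable values form an open set by Hurwitz's theorem, so no $a\le a_*$ is unstable.

\begin{lema}\label{neutral}
The neutral values do not accumulate at any point of $[0,a_*]$.
\end{lema}

\begin{proof}
Otherwise let $a_0>0$ be the smallest accumulation point. By Lemma \ref{spectrum}(ii), there are neutral values $a_m\to a_0$, all on one side of $a_0$, with imaginary eigenvalues $\lambda_m\to\lambda_0$ of a fixed mode. By Puiseux's theorem, infinitely many of them lie on one branch of eigenvalues
\[
a=a_0\pm t^l,\qquad\lambda=\Lambda(t).
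\]
Here $l\geq1$ is an integer, $\Lambda$ is holomorphic near $0$, and the sign is chosen so that these points correspond to parameters $t_m\downarrow0$. Then $\Lambda$ is imaginary on the real axis, so $\re\Lambda(\bar t)=-\re\Lambda(t)$.

Every $a<a_0$ close to $a_0$ can be written as $a_0\pm t^l=a_0\pm\bar t^{\,l}$ with $t$ small and complex. Both $\Lambda(t)$ and $\Lambda(\bar t)$ are then eigenvalues, and $a$ is not unstable. So both are imaginary. Thus all such $a$ are neutral, contrary to the choice of $a_0$.
\end{proof}

\subsection{Bifurcation}
By Lemma \ref{spectrum}(ii), there are unstable values $a_m\downarrow a_*$ with eigenvalues $\lambda_m\to\lambda_*$ of a fixed mode $k_*$ and $\re\lambda_m>0$. The limit is an eigenvalue for $a_*$, so it is imaginary. Write $\lambda_*=ik_*c_*$. Then $B_*=B_{a_*,c_*}$ is degenerate.

Apply Proposition \ref{chart} with $B_0=B_*$. The spaces $N$ and $V$ are invariant under translations in $x$, and $N$ has no component of mode $0$. Taking real parts, we identify $N$ with a finite sum $\bigoplus_{k\ge1}N_k$ of complex spaces of fields of mode $k$. Problem \eqref{ext} at $B_*$ is invertible in each mode, and $T$ has index zero in each mode. Hence $V=\bigoplus_{k\ge1}V_k$ with $\dim V_k=\dim N_k$.

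For $(a,c)$ near $(a_*,c_*)$ and small $w\in N$, put
\[
d_{a,c}=\tr(B_{a,c}-B_*),\qquad\eta(a,c,w)=\eta(d_{a,c},w).
\]
This map is continuous, and by uniqueness it commutes with translations in $x$. Since $B_{a,c}-B_*$ does not depend on $x$, it is orthogonal to $N$. Therefore $B(d_{a,c},0)=B_{a,c}$ and $\eta(a,c,0)=0$. By Proposition \ref{chart}(iv), uniformly in $(a,c)$,
\[
\eta(a,c,w)=\Big(\bigoplus_kM_k(a,ikc)\Big)w+O(|w|^{1+\gamma}).
\]
Here $M_k(a,\lambda):N_k\to V_k$ is defined by solving \eqref{ext} in mode $k$ with the coefficients of \eqref{spec}. It is holomorphic near $(a_*,ikc_*)$, and it is singular exactly at the eigenvalues.

Choose a small $\rho>0$ such that, for every $k$ with $N_k\neq0$, $\det M_k(a_*,\cdot)$ has no zero on the circle $|\lambda-ikc_*|=k\rho$. Choose $a_-<a_*<a_+$ so close to $a_*$ that this remains true for all $a\in[a_-,a_+]$. By Lemma \ref{neutral} we may take $a_-$ and $a_+$ not neutral, with $a_+=a_m$ and $|\lambda_m-\lambda_*|<k_*\rho$. Then every $M_k(a,ikc)$ is invertible on the boundary of
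\[
R=[a_-,a_+]\times[c_*-\rho,c_*+\rho].
\]

Consider the solid half cylinder
\[
[a_-,a_+]\times\{\lambda:|\lambda-\lambda_*|\le k_*\rho,\ \re\lambda\ge0\}.
\]
Its flat face is a copy of $R$, and $\det M_{k_*}$ does not vanish on its curved face. So the winding number of $\det M_{k_*}(a,ik_*c)$ along $\partial R$ is, up to sign, the difference between the numbers of zeros in the two end faces. There is no zero at $a_-$ and at least one at $a_+$. The winding number is therefore not zero.

By Lemma \ref{degree}, there are $(a,c)\in R$ and arbitrarily small $w\ne0$ with $\eta(a,c,w)=0$. The equilibrium $B=B(d_{a,c},w)$ satisfies $\tr B=\tr B_{a,c}$. It depends on $x$, because $\Pi(B-B_*)=w\ne0$. By Proposition \ref{chart}(iii) it is smooth, and it tends to $B_*$ in $C^\infty$ as $R$ shrinks and $w\to0$. This proves Theorem \ref{T3}. \qed

\appendix
\section{An equivariant degree argument}\label{SA}

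The following lemma is a standard ingredient of Hopf bifurcation theory \cite{AY,IV}. We include a proof of the form used above.

\begin{lema}\label{degree}
Let $N=\bigoplus N_k$ and $V=\bigoplus V_k$ be finite sums, over $k\ge1$, of complex spaces with $\dim N_k=\dim V_k<\infty$. Let the circle act on $N_k$ and $V_k$ by $e^{iks}$. Let $R$ be a closed rectangle. Suppose that $\eta(\mu,w)\in V$ is continuous and equivariant for $\mu\in R$ and small $w\in N$, and that
\[
\eta(\mu,w)=\Big(\bigoplus M_k(\mu)\Big)w+o(|w|)
\]
uniformly in $\mu$. Assume that the complex linear maps $M_k(\mu)$ are continuous in $\mu$ and invertible on $\partial R$, and that some $\det M_k$ has nonzero winding number along $\partial R$. Then, for every small $\rho>0$, the map $\eta$ has a zero with $|w|=\rho$.
\end{lema}

\begin{proof}
Let $k_1$ be the largest index whose winding number $m$ is not zero. Restrict $\eta$ to the vectors fixed by $s=2\pi/k_1$. Only multiples of $k_1$ remain, and all blocks other than $M_{k_1}$ have winding number zero. Choose coordinates on the restricted spaces with weights $k_1,\dots,k_l$, and identify $R$ with the closed unit disc.

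For $z$ in the unit sphere of $\C^l$, let $w(z)$ be the positive multiple of $(z_1^{k_1},\dots,z_l^{k_l})$ that has norm $\rho$. By equivariance, $\eta(\mu,w(z))$ is a section of the bundle $\bigoplus_j\mathcal O(k_j)$ over $R\times\C P^{l-1}$. The rank of this bundle equals the dimension of the base.

Over $\partial R\times\C P^{l-1}$, and for small $\rho$, this section is homotopic through nonvanishing sections to its linear part. Loops of invertible complex matrices are classified by the winding number of the determinant. So the section is further homotopic to
\[
(\mu^mz_1^{k_1},z_2^{k_2},\dots,z_l^{k_l}),
\]
where $\mu^m$ is read as $\bar\mu^{|m|}$ if $m<0$. This formula extends over $R\times\C P^{l-1}$. The extension has a single zero, at $\mu=0$ and $z=[1:0:\dots:0]$, of index $mk_2\cdots k_l\ne0$. The relative Euler number is therefore not zero, and every section with homotopic boundary values must vanish somewhere.
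\end{proof}

\end{document}
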